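\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmI}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mh}{\hat{\mathfrak{m}}}
\newcommand{\mR}{\mathfrak{R}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\widetilde{H}}
\newcommand{\bh}{\hat{b}}
\newcommand{\Rh}{\hat{R}}
\newcommand{\Ch}{\hat{C}}

\title[Point-like families as inhomogeneous Maurer-Cartan elements]{Point-like families of bounding cochains as inhomogeneous Maurer-Cartan elements}
\author{Claude}
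\date{Autonomous unpublished manuscript}
\keywords{$A_\infty$ algebra, bounding cochain, open Gromov-Witten invariant, Lagrangian submanifold, superpotential}
\subjclass[2020]{53D45, 53D37 (Primary) 53D12 (Secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kosloff and Solomon that classify non-commutative families of bounding cochains on an even dimensional Lagrangian and thereby define its genus zero open Gromov-Witten invariants. Both rational cohomology spheres and the real spin case are covered.

The starting point is that the non-commutative parameter can be discarded. After a change of signs, a family is an inhomogeneous solution of the ordinary Maurer-Cartan equation in the ordinary Fukaya $A_\infty$ algebra. Convergence is then a count of degrees, the obstructions are removed with Stokes' theorem, and existence and uniqueness are two instances of one extension statement.
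\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Genus zero open Gromov-Witten invariants count $J$-holomorphic disks in a symplectic manifold $X$ with boundary on a Lagrangian $L$, subject to interior and boundary constraints. Solomon and Tukachinsky~\cite{ST21} obtain such counts from the bounding cochains of Fukaya-Oh-Ohta-Ono~\cite{FOOO}. They classify bounding cochains up to gauge equivalence, single out a point-like family with a parameter $s$ of degree $1-\dim L$, and evaluate the superpotential on it. If $\dim L$ is even, graded commutativity gives $s^2=0$, which leaves room for only one boundary constraint. Kosloff and Solomon~\cite{KS} lifted this restriction by dropping the relation $s^2=0$ and proving the classification anew. Their invariants agree with Welschinger's in dimension~$2$, and they are computed for even dimensional quadrics in~\cite{Kos}.

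The proof in~\cite{KS} is the only one we know of. It develops $A_\infty$ algebras over non-commutative rings, and proves convergence by means of pseudo-completeness and sababa subalgebras. It computes twisted cohomology groups by spectral sequences in absolute, relative and real versions, and then carries out separate inductions for existence and uniqueness.

The present paper proves the same theorems without these tools. The coefficients $b_j$ of a family $\sum_j \pm s^jb_j$ have distinct degrees, so the family is determined by the inhomogeneous form $b=\sum_j b_j$. With the right signs, the non-commutative Maurer-Cartan equation turns into the ordinary one for $b$, which reads
\[
db+b^+\wedge b^+ +(\text{terms of positive energy})=c\cdot 1 .
\]
Here $b^+$ is the even part of $b$, and centrality of the constant means just that $c$ is even. The linearized equation is triangular with respect to parity, and we solve it by taking two primitives (Lemma~\ref{lm:linear}). A single induction then produces solutions on $P\times L$ with given boundary values (Proposition~\ref{prop:extend}). Taking $P$ to be a point gives existence, and taking $P$ to be an interval gives uniqueness. From the literature we need only the properties of the usual Fukaya algebra listed in Section~\ref{ssec:properties}. No result of~\cite{KS} is used.

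Several ideas are borrowed. Solving the Maurer-Cartan equation by induction on energy goes back to~\cite{FOOO}. The use of Stokes' theorem for the top degree obstruction, and of degrees modulo $4$ in the real case, comes from~\cite{ST21}. The twisted differential, and the fact that it cancels a bottom class against a top class, were found in~\cite{KS}; Lemma~\ref{lm:linear} carries out this cancellation directly on forms. The initial interpolation in the uniqueness proof and the scaling argument of Section~\ref{ssec:invariance} are also adapted from~\cite{KS}. The system of equations for the components $b_j$ resembles a defining system for Massey products~\cite{Kra}. What is new here is the removal of $s$ and the resulting single argument for all cases.

\subsection{Statement of the results}

\subsubsection{\texorpdfstring{$A_\infty$}{A-infinity} algebras}
We work in the setting of~\cite{KS}. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, where $n\ge2$ is even. Let $L\subset X$ be a closed connected oriented Lagrangian with a relative spin structure $\mathfrak s$. Fix a quotient $\Pi$ of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend, and graded commuting variables $t_0,\ldots,t_N$ of arbitrary degrees. A \textbf{monomial} is an expression $\lambda=T^\beta t_0^{l_0}\cdots t_N^{l_N}$, where $\beta\in\Pi$ is zero or satisfies $\omega(\beta)>0$. Its degree and \textbf{energy} are
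\[
|\lambda|=\mu(\beta)+\sum_i l_i|t_i|,\qquad \nu(\lambda)=\omega(\beta)+\sum_i l_i .
\]
Let $R$ be the ring of series in the monomials, with coefficients in $\R$, that have finitely many terms below each energy. Tensor products are completed accordingly. Put $Q=\R[t_0,\ldots,t_N]$, and let $\mI_Q$ be the ideal generated by the $t_i$. Write $A^*(X,L)$ for the forms on $X$ whose pull-back to $L$ is a constant function, and set $D=Q\otimes A^*(X,L)$ and $\Hh^*(X,L;Q)=H^*(D)$.

Let $\J$ be a set of $\omega$-tame almost complex structures, any two of which are joined by a path in $\J$. We make the regularity assumptions of~\cite{ST22,KS} for points of $\J$ and for paths in $\J$: the moduli spaces of stable disks are smooth orbifolds with corners, and evaluation at the zeroth boundary point is a proper submersion.

Throughout, $P$ is either a point or the interval $I=[0,1]$ with coordinate $t$. Put
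\[
M=P\times L,\qquad \pi:M\to P,\qquad C=R\otimes A^*(M),\qquad \mR=R\otimes A^*(P)\subset C .
\]
By \textbf{data over $P$} we mean a point or path in $\J$, parameterized by $P$, together with a closed form $\gamma\in\mI_Q\otimes A^*(P\times X,P\times L)$ of degree $2$. Such data determine the Fukaya operations and the pairing of~\cite{ST22},
\[
\m_k:C^{\otimes k}\to C\quad(k\ge0),\qquad \langle x,y\rangle=(-1)^{|y|}\pi_*(x\wedge y)\in\mR .
\]
For $P=I$ they form a pseudoisotopy.

\subsubsection{Bounding pairs}
Let $S=\R\langle s\rangle$ be the free algebra on a generator of degree $1-n$. Put $\Rh=S\otimes R$, $\hat\mR=S\otimes\mR$ and $\Ch=S\otimes C$, where $s$ has energy zero. Write $y=y^0+y^1$ for the splitting into even and odd powers of $s$, and use the superscript \emph{even} for elements with $y=y^0$. These elements form the graded center of $\hat\mR$. Let $\Rh^*$ be the units of $\Rh$, and let $\mI_{\Rh}$ be the ideal of elements of positive energy. The operations and the pairing are extended to $\Ch$ by
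\begin{align}
\mh_k(s^{j_1}x_1,\ldots,s^{j_k}x_k)&=(-1)^{\sum_i j_i+\sum_{h<i}(|x_h|+1)j_i}\,s^{j_1+\cdots+j_k}\,\m_k(x_1,\ldots,x_k),\label{eq:mh}\\
\langle s^ix,s^jy\rangle&=
\begin{cases}(-1)^{(|x|+1)j}s^{i+j}\langle x,y\rangle,& i+j\text{ odd},\\ 0,& i+j\text{ even}.\end{cases}\label{eq:pairh}
\end{align}

\begin{dfn}
A \textbf{bounding cochain} over $P$ is an element $\bh\in\Ch$ of degree $1$, whose coefficient of $s^0$ has positive energy, such that
\[
\sum_{k\ge0}\mh_k(\bh^{\otimes k})=\hat c\cdot 1
\]
for a closed central $\hat c\in\hat\mR$ of positive energy. If $P$ is a point, $(\gamma,\bh)$ is called a \textbf{bounding pair}. It is a \textbf{unit} bounding pair if $\int_L\bh^1\in s\Rh^*$. Two bounding pairs, possibly for different almost complex structures, are \textbf{gauge equivalent}, written $\sim$, if they are the restrictions to $t=0,1$ of data and a bounding cochain over $I$.
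\end{dfn}

The superpotential of a bounding pair is
\[
\Omega(\gamma,\bh)=\sum_{k\ge0}\frac1{k+1}\langle\mh_k(\bh^{\otimes k}),\bh\rangle .
\]
The next three theorems are Theorems 1--3 of~\cite{KS}.

\begin{thmI}[Invariance of the superpotential]\label{thm:inv}
Gauge equivalent bounding pairs have the same superpotential.
\end{thmI}

Consider the map
\begin{gather*}
\varrho:\{\text{unit bounding pairs}\}/\!\sim\;\longrightarrow\;(\mI_Q\Hh^*(X,L;Q))_2\times(\Rh^*)^{even}_0\times\frac{(\mI_{\Rh}^{even})_{1-n}}{(s^2\mI_{\Rh}^{even})_{1-n}},\\
\varrho([\gamma,\bh])=\Big([\gamma],\ \frac{\int_L\bh^1}{s},\ \int_L\bh^0\Big),
\end{gather*}
where the subscripts $2$, $0$ and $1-n$ denote degrees. Lemma~\ref{lm:rho} shows that it is well defined.

\begin{thmI}[Classification -- rational cohomology spheres]\label{thm:sphere}
If $L$ has the real cohomology of $S^n$, the map $\varrho$ is a bijection.
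\end{thmI}

In a \textbf{real setting} we are also given an anti-symplectic involution $\phi$ of $X$ that fixes $L$ pointwise. One requires that $\phi_*=-\mathrm{Id}$ on $\Pi$ and that the $t_i$ have even degree, and one replaces $\J$ by a path connected subset $\J_\phi$ on which $\phi^*J=-J$. As $L$ is oriented, $R$ is then concentrated in even degrees. Let $\phi^*$ act on forms by pull-back, on $R$ by $(-1)^{m/2}$ in degree $m$, and on $S$ by the graded anti-automorphism with $\phi^*s=(-1)^{|s|(|s|-1)/2}s$. An element $a$ is \textbf{real} if $\phi^*a=-a$. A bounding pair is real if both entries are, and data over $P$ are real if $\gamma$ is. The first two coordinates of $\varrho$ give a map
\[
\varrho_\phi:\{\text{real unit bounding pairs}\}/\!\sim\;\longrightarrow\;(\mI_Q\Hh^*(X,L;Q))_2^{-\phi^*}\times(\Rh^*)^{even}_0 ,
\]
where the superscript $-\phi^*$ selects the real classes.

\begin{thmI}[Classification -- real spin case]\label{thm:real}
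In a real setting, let $\mathfrak s$ be a spin structure, let $n\equiv2\pmod4$, and let $H^i(L;\R)\cong H^i(S^n;\R)$ whenever $i\not\equiv1\pmod 4$. The map $\varrho_\phi$ is then a bijection.
\end{thmI}

\subsubsection{Open Gromov-Witten invariants}
Let $\Gamma=\sum_it_i\Gamma_i$, where the $\Gamma_i$ form a basis of the space of interior constraints. By Theorem~\ref{thm:sphere} or~\ref{thm:real}, there is a unique gauge equivalence class sent to $(\Gamma,1,0)$ or $(\Gamma,1)$, called \textbf{point-like}. By Theorem~\ref{thm:inv} it has a well defined superpotential. The invariants of~\cite{KS} are the suitably normalized coefficients of this series. Section~\ref{ssec:two} recovers the explicit formula for it in dimension $2$.

\subsection{General notation}
We often omit the symbol $\wedge$. The degree of an element of $C$ is its total degree, as opposed to its \textbf{form degree}. We write $x=x^++x^-$ for the parts of even and odd total degree, and put
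\[
\sigma x=x^--x^+ ,
\]
so $\sigma x=(-1)^{|x|+1}x$ for homogeneous $x$. The energy $\nu(x)$ is the least energy of a monomial occurring in $x$, and $F^E$ is the space of $x$ with $\nu(x)\ge E$. The \textbf{residue} $\bar x$ is the coefficient of the monomial $1$, which is the only monomial of energy zero. A form on $M$ is \textbf{relative} if its pull-back to $\partial M$ is zero; for $M=L$ this is no condition. Finally, $\tau=1$ if $P$ is a point and $\tau=dt$ if $P=I$.

\section{Fukaya \texorpdfstring{$A_\infty$}{A-infinity} algebras}

\subsection{Properties of the operations}\label{ssec:properties}
The following facts hold for both choices of $P$. Items \ref{A:rel}--\ref{A:cyc} and~\ref{A:res} are contained in~\cite[Theorems 1, 2 and Section 4]{ST22}.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:rel} The operation $\m_k$ has degree $2-k$ and is $R$-multilinear up to Koszul signs. For each $k\ge0$,
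\[
\sum_{i,l\ge0,\ i+l\le k}\m_{k-l+1}\big(\sigma x_1,\ldots,\sigma x_i,\m_l(x_{i+1},\ldots,x_{i+l}),x_{i+l+1},\ldots,x_k\big)=0 .
\]
\item\label{A:unit} Let $c\in\mR$ be even. Then $\m_1(c)=dc$ and $\m_2(c,x)=cx=(-1)^{|x|}\m_2(x,c)$. For $k\ge3$, the operation $\m_k$ vanishes if one of its inputs is $c$.
\item\label{A:cyc} For $k\ge1$,
\begin{multline*}
\langle\m_k(x_1,\ldots,x_k),x_{k+1}\rangle=\\
(-1)^{(|x_{k+1}|+1)\sum_{i\le k}(|x_i|+1)}\langle\m_k(x_{k+1},x_1,\ldots,x_{k-1}),x_k\rangle+\delta_{k,1}\,d\langle x_1,x_2\rangle .
\end{multline*}
\item\label{A:res} For $P=I$, restriction to $t=0$ or $t=1$ takes the operations and the pairing to those of the restricted data.
\item\label{A:zero} Define $\n_k$ by
\[
\m_1(x)=dx+\n_1(x),\qquad \m_2(x,y)=(-1)^{|x|}xy+\n_2(x,y),\qquad \m_k=\n_k\quad(k\ne1,2).
\]
On inputs from $A^*(M)$, the $\n_k$ produce only monomials of positive energy~\cite[Theorem 3(3), Proposition 4.15]{ST22}. By Gromov compactness, these monomials lie in a set, independent of $k$, that is finite below each energy. In particular, there is $\epsilon_0>0$ with $\nu(\n_k(x_1,\ldots,x_k))\ge\epsilon_0+\sum_i\nu(x_i)$ for all $k$.
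\item\label{A:top} The values of $\n_k$ have no component of form degree $\dim M$~\cite[Propositions 3.12, 4.17]{ST22}. The exceptional term in those statements is the top degree part of $\gamma|_M$, which is zero here.
\item\label{A:real} In a real setting with $\mathfrak s$ a spin structure and real data~\cite[Propositions 4.5, 4.13]{ST21},
\[
\phi^*\m_k(x_1,\ldots,x_k)=(-1)^{k+1+\sum_{h<i}(|x_h|+1)(|x_i|+1)}\m_k(\phi^*x_k,\ldots,\phi^*x_1).
\]
\end{enumerate}

\subsection{Inhomogeneous cochains}
For $q\in\Z$, let $C^{(q)}\subset C$ consist of the elements
\[
x=\sum_{j\ge0}x_j,\qquad |x_j|=q+j(n-1),
\]
and define $\mR^{(q)}$ in the same way. We call $x_j$ the component of \textbf{weight} $j$. Since $n-1$ is odd, $x^+$ consists of the odd weights for $x\in C^{(1)}$ and of the even weights for $x\in C^{(2)}$. The following set of weights will recur:
\[
W=\{0\}\cup\{1,3,5,\ldots\}.
\]
Call $b\in C^{(1)}$ \textbf{admissible} if $\nu(b_0)>0$. For admissible $b$ and $x\in C^{(2)}$, put
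\[
\F(b)=\sum_{k\ge0}\m_k(b^{\otimes k})\in C^{(2)},\qquad
\D_bx=\sum_{k,l\ge0}\m_{k+l+1}\big((\sigma b)^{\otimes k},x,b^{\otimes l}\big).
\]

\begin{lm}\label{lm:conv}
Modulo any $F^E$, both sums have finitely many non-zero terms.
\end{lm}
\begin{proof}
Expand the inputs into monomials times homogeneous forms, and consider a non-zero contribution of energy less than $E$. The monomials other than $1$ that occur in $b$ have energy bounded away from zero, so only boundedly many inputs carry one. By~\ref{A:zero}, the monomial of the contribution lies in a finite set depending only on $b,x,E$. Hence its degree is bounded above. This degree equals $2+\sum_i(|x_i|-1)$, summed over the inputs. Each summand is non-negative, and an input taken from the residue $\bar b$ adds at least $n-1\ge1$, because $\bar b_0=0$. So the number of such inputs is bounded too.
\end{proof}

\begin{lm}\label{lm:identities}
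Let $b$ be admissible.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:bianchi} We have $\D_b\F(b)=0$, and $\D_bc=dc$ for even $c\in\mR^{(2)}$.
\item\label{it:top} We have $\int_M\F(b)_j=\int_Mdb_j$ for $j\in W$.
\item\label{it:lin} Let $0<\epsilon\le\min(\epsilon_0,E)$, and suppose $b\equiv\alpha\pmod{F^\epsilon}$ with $\alpha\in A^n(M)$. For $\eta\in F^EC^{(1)}$ and $x\in F^EC^{(2)}$,
\[
\F(b-\eta)\equiv\F(b)-d\eta-2\alpha\eta^+,\qquad \D_bx\equiv dx-2\alpha x^-\pmod{F^{E+\epsilon}}.
\]
\end{enumerate}
\end{lm}
\begin{proof}
For~\ref{it:bianchi}, put $x_i=b$ in~\ref{A:rel} and sum over $k$, which Lemma~\ref{lm:conv} permits. By~\ref{A:unit}, we have $\D_bc=dc+\m_2(\sigma b,c)+\m_2(c,b)=dc-cb+cb$.

Graded commutativity gives $(b^+-b^-)(b^++b^-)=(b^+)^2$. So, by~\ref{A:zero},
\begin{equation}\label{eq:F}
\F(b)=db+(b^+)^2+\sum_{k\ge0}\n_k(b^{\otimes k}).
\end{equation}
The weights occurring in $(b^+)^2$ are sums of two positive odd numbers, so they are not in $W$. Together with~\ref{A:top}, this proves~\ref{it:top}.

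A term of some $\n_k$ with an input $\eta$ or $x$ lies in $F^{E+\epsilon}$. Thus the first congruence of~\ref{it:lin} follows from~\eqref{eq:F}. For the second, $\sigma\alpha=-\alpha$ gives $\D_bx\equiv dx-\alpha x+(x^+-x^-)\alpha$.
\end{proof}

\subsection{Removing the parameter}
Call an admissible $b$ a \textbf{solution} if $\F(b)$ is a closed even element of $\mR$ of positive energy. Put
\[
\Phi(b)=\sum_{k\ge0}\frac1{k+1}\langle\m_k(b^{\otimes k}),b\rangle\in\mR^{(3-n)} .
\]
The odd weights of $\Phi(b)$ make up $\Phi(b)^+$. We will use the identity
\begin{equation}\label{eq:binom}
\binom{j_1+\cdots+j_k}{2}=\sum_i\binom{j_i}{2}+\sum_{h<i}j_hj_i .
\end{equation}

\begin{prop}\label{prop:dictionary}
The assignment
\[
b\longmapsto\bh=\sum_{j\ge0}(-1)^{\binom j2}s^jb_j
\]
is a bijection from solutions to bounding cochains. If $P$ is a point, then
\begin{equation}\label{eq:Omega}
\Omega(\gamma,\bh)=\sum_{j\text{ odd}}(-1)^{\binom{j+1}2}s^j\,\Phi(b)_j .
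\end{equation}
\end{prop}
\begin{proof}
In an element of $\Ch$ of degree $1$, the coefficient of $s^j$ has degree $1+j(n-1)$. A given monomial can occur for only finitely many $j$, since form degrees are bounded. So the assignment is a bijection from $C^{(1)}$ to the degree $1$ part of $\Ch$.

Since $|b_j|+1\equiv j\pmod 2$, the inputs of weights $j_1,\ldots,j_k$ with sum $j$ enter $\mh_k(\bh^{\otimes k})$ with the sign exponent
\[
\sum_i\binom{j_i}2+j+\sum_{h<i}j_hj_i=\binom{j+1}2,
\]
by~\eqref{eq:mh} and~\eqref{eq:binom}. This depends only on $j$, so
\[
\mh_k(\bh^{\otimes k})=\sum_{j\ge0}(-1)^{\binom{j+1}2}s^j\,\m_k(b^{\otimes k})_j .
\]
Thus, for admissible $b$, the series $\sum_k\mh_k(\bh^{\otimes k})$ converges, and its coefficients are the components of $\F(b)$ up to sign. Only even powers of $s$ occur in it exactly when $\F(b)$ is even. This proves the first claim. By~\eqref{eq:pairh}, pairing the term of weight $i$ in the last display with the term of weight $j$ in $\bh$, for $i+j$ odd, gives the sign exponent $\binom{i+1}2+\binom j2+(i+1)j=\binom{i+j+1}2$. This proves~\eqref{eq:Omega}.
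\end{proof}

For $b\in C^{(1)}$ on $L$, define the \textbf{periods} $a_j(b)=\int_Lb_j\in R$, of degree $(j-1)(n-1)$. An element of $R$ of non-zero degree has positive energy. So $\int_L\bh^1/s=\sum_{j\text{ odd}}\pm s^{j-1}a_j$ has residue $\bar a_1\in\R$, and it is invertible exactly when $\bar a_1\ne0$. For the same reason, $(\mI_{\Rh}^{even})_{1-n}$ consists of all series $\sum_{j\text{ even}}\pm s^ja_j$ with $|a_j|=(j-1)(n-1)$, and the quotient in the target of $\varrho$ remembers only $a_0$. Therefore the last two factors of that target are identified with
\[
\mathcal A=\Big\{(a_j)_{j\in W}\ \Big|\ a_j\in R,\ \ |a_j|=(j-1)(n-1),\ \ \nu(a_j)\to\infty,\ \ \bar a_1\ne0\Big\},
\]
and
\begin{equation}\label{eq:rho}
\varrho([\gamma,\bh])=\big([\gamma],(a_j(b))_{j\in W}\big).
\end{equation}
In a real setting $R$ has no odd elements, so $a_0=0$ and~\eqref{eq:rho} describes $\varrho_\phi$ as well.

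\subsection{Anti-symplectic involutions}
Assume the hypotheses of Theorem~\ref{thm:real}, with real data over $P$. Call $x\in C^{(q)}$ \textbf{real} if $\sum_js^jx_j$ is real. In particular, $b\in C^{(1)}$ is real exactly when $\bh$ is.

\begin{lm}\label{lm:real}
An element of $C^{(1)}$ is real if and only if its form degrees are $2$ or $3$ modulo~$4$. An element of $C^{(2)}$ is real if and only if its form degrees are $3$ or $0$ modulo~$4$. If $b$ is admissible and real, then $\F(b)$ is real.
\end{lm}
\begin{proof}
Here $|s|\equiv-1\pmod 4$, so $\phi^*s=-s$ and $\phi^*s^j=(-1)^{\binom{j+1}2}s^j=(-1)^{\binom{|s^j|}2}s^j$. Since $R$ is even, \eqref{eq:binom} shows that $\phi^*$ acts on $\Rh$ by $(-1)^{\binom m2}$ in degree $m$. This sign is $-1$ exactly for $m\equiv2,3\pmod4$. As $\phi^*$ is trivial on $A^*(M)$ and the form degree is $q-m$, the first two claims follow.

An element $x$ is real if and only if $\phi^*x_j=-(-1)^{\binom{j+1}2}x_j$ for all $j$. For real $b$ and $j=j_1+\cdots+j_k$, \ref{A:real} gives
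\[
\phi^*\m_k(b_{j_1},\ldots,b_{j_k})=(-1)^{1+\sum_{h<i}j_hj_i+\sum_i\binom{j_i+1}2}\,\m_k(b_{j_k},\ldots,b_{j_1}).
\]
By~\eqref{eq:binom} the sign is $-(-1)^{\binom{j+1}2}$. Sum over $k$ and over $j_1,\ldots,j_k$.
\end{proof}

\section{Classification of bounding pairs}

\subsection{Extension of solutions}

\subsubsection{Statement}
Fix data over $P$. We treat two cases together.
\begin{enumerate}[label=(\roman*)]
\item\label{case:sphere} The hypothesis of Theorem~\ref{thm:sphere} holds.
\item\label{case:real} The hypotheses of Theorem~\ref{thm:real} hold, and the data are real.
\end{enumerate}
A \textbf{correction} is a relative element of $C^{(1)}$ with no component of form degree $\dim M$, which in case~\ref{case:real} is also real.

\begin{prop}\label{prop:extend}
Let $b\in C^{(1)}$, real in case~\ref{case:real}, satisfy the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
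\item\label{h:res} The residue $\alpha=\bar b$ is a closed $n$-form with $\int_M\tau\alpha\ne0$.
\item\label{h:bd} The restriction of $b$ to each component of $\partial M$ is a solution.
\item\label{h:int} $\int_Mdb_j=0$ for $j\in W$.
\end{enumerate}
Then $b-\eta$ is a solution for some correction $\eta$ of positive energy.
\end{prop}

The proof follows the next lemma, which is the only place where the cohomology of $L$ is used.

\subsubsection{The linearized equation}
\begin{lm}\label{lm:linear}
Let $\alpha$ be as in~\ref{h:res}. Let $o\in C^{(2)}$ be relative, real in case~\ref{case:real}, and suppose
\begin{equation}\label{eq:cocycle}
do=2\alpha o^-,\qquad \int_Mo_j=0\quad(j\in W).
\end{equation}
Then $o=d\eta+2\alpha\eta^++e$ for a correction $\eta$ with $\nu(\eta)\ge\nu(o)$ and an even $e\in\mR$.
\end{lm}
\begin{proof}
The cohomology of relative forms is $H^*(M,\partial M)=\tau\wedge H^*(L)$. In case~\ref{case:sphere} it has the basis $\tau,\tau\alpha$. Hence a closed relative $x\in C^{(2)}$ can be written
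\begin{equation}\label{eq:deRham}
x=d\zeta+f\tau+g\tau\alpha,\qquad f,g\in R,
\end{equation}
with $\zeta\in C^{(1)}$ relative. We do this separately for each monomial and each form degree of $x$. So the three terms involve only monomials and degrees that occur in $x$, and the degrees of $\zeta$ are one less. By Stokes' theorem, $\int_Mx=g\int_M\tau\alpha$.

\emph{Case~\ref{case:sphere}.} The first equation of~\eqref{eq:cocycle} says that $do^-=0$ and $do^+=2\alpha o^-$. The weights of $o^-$ are odd, so $\int_Mo^-=0$, and~\eqref{eq:deRham} gives $o^-=d\zeta+f\tau$ with $\zeta$ even. The even relative form $y=o^+-2\alpha\zeta$ satisfies $dy=2f\tau\alpha$. Integrating over $M$ yields $f=0$. So $y$ is closed, and~\eqref{eq:deRham} gives
\[
y=d\zeta'+f'\tau+2g\tau\alpha
\]
with $\zeta'$ odd. Multiplication by $\alpha$ maps $C^{(1)}$ to $C^{(2)}$ and raises weights by one. Thus $\int_My_0=\int_Mo_0=0$, and $g\tau\alpha$ has no component of weight zero. It follows that $g\tau$ is an even element of $C^{(1)}$. Take $\eta=\zeta+\zeta'+g\tau$ and $e=f'\tau$. Then $\eta^+=\zeta+g\tau$, and the required equation holds.

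\emph{Case~\ref{case:real}.} By Lemma~\ref{lm:real} and the evenness of $R$, the form degrees of $o^+$ are $0$ modulo $4$ and those of $o^-$ are $3$ modulo $4$. So $\alpha o^-$ has form degree at least $n+3$ and vanishes, and $o$ is closed. In degrees $0$ and $3$ modulo $4$, the space $\tau\wedge H^*(L)$ involves only groups $H^i(L)$ with $i\not\equiv1\pmod4$, so~\eqref{eq:deRham} applies to $o$. We have $\int_Mo^-=0$ as before, and $\int_Mo^+=0$ because $\dim M\not\equiv0\pmod 4$. Hence $o=d\eta+f\tau$. The term $e=f\tau$ is even, since $o$ has no component of form degree $1$. The form degrees of $\eta$ are $2$ or $3$ modulo $4$. So $\eta$ is real, and $\alpha\eta=0$ because $n+2>\dim M$.
\end{proof}

\subsubsection{The induction}
\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Fix a point $z\in L$. Let $c(b)\in\mR$ be the pull-back of $\F(b)^+$ to $P\times\{z\}$, and put
\[
o(b)=\F(b)-c(b).
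\]
This form is relative by~\ref{h:bd} and~\ref{A:res}, and in case~\ref{case:real} it is real by Lemma~\ref{lm:real}. Since $c(b)$ has form degree less than $\dim M$, condition~\ref{h:int} and Lemma~\ref{lm:identities}\ref{it:top} give $\int_Mo(b)_j=0$ for $j\in W$. Choose $0<\epsilon\le\epsilon_0$ with $b\equiv\alpha\pmod{F^\epsilon}$. As $d\alpha=0$ and $2n>\dim M$, equation~\eqref{eq:F} shows that $\F(b)$ and $o(b)$ lie in $F^\epsilon$. Subtracting from $b$ a correction in $F^\epsilon$ preserves \ref{h:res}--\ref{h:int}, and hence all of these statements.

Suppose $o=o(b)$ lies in $F^E$ for some $E\ge\epsilon$, and write $c=c(b)$. By parts~\ref{it:bianchi} and~\ref{it:lin} of Lemma~\ref{lm:identities},
\[
0=\D_b(c+o)\equiv dc+do-2\alpha o^-\pmod{F^{E+\epsilon}}.
\]
Pull back the odd part of this congruence to $P\times\{z\}$. Both $o^+$ and $\alpha$ pull back to zero, so $dc\equiv0$. Therefore $do\equiv2\alpha o^-$, and the part of $o$ of energy less than $E+\epsilon$ satisfies the hypotheses of Lemma~\ref{lm:linear}. We obtain a correction $\eta\in F^E$ and an even $e\in\mR$ such that
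\[
\F(b-\eta)\equiv c+o-d\eta-2\alpha\eta^+\equiv c+e\pmod{F^{E+\epsilon}},
\]
using Lemma~\ref{lm:identities}\ref{it:lin} again. Since $c+e$ is an even element of $\mR$, we conclude that $o(b-\eta)\in F^{E+\epsilon}$.

Repeat this step for $E=\epsilon,2\epsilon,3\epsilon,\ldots$ The resulting corrections sum to a correction $\eta\in F^\epsilon$, and $o(b-\eta)=0$ by Lemma~\ref{lm:identities}\ref{it:lin}. Thus $\F(b-\eta)$ is an even element of $\mR$ of positive energy. It is closed by Lemma~\ref{lm:identities}\ref{it:bianchi}.
\end{proof}

\subsection{Proofs of the classification theorems}
From now on, Proposition~\ref{prop:dictionary} is used to replace bounding cochains by solutions. For $\tilde b\in C^{(1)}$ on $I\times L$ with restrictions $b,b'$ to $t=0,1$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{I\times L}d\tilde b_j=\pm\big(a_j(b')-a_j(b)\big).
\end{equation}

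\begin{lm}\label{lm:rho}
Gauge equivalent bounding pairs have the same class $[\gamma]$ and the same periods $a_j$ for $j\in W$.
\end{lm}
\begin{proof}
Let $(\tilde\gamma,\tilde b)$ be a gauge equivalence from $(\gamma,b)$ to $(\gamma',b')$. Integrating $\tilde\gamma$ along $I$ gives a primitive of $\gamma'-\gamma$ that vanishes on $L$, so $[\gamma]=[\gamma']$. Since $\F(\tilde b)\in\mR$, its integral over $I\times L$ is zero. Now apply Lemma~\ref{lm:identities}\ref{it:top} and~\eqref{eq:stokes}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sphere} and~\ref{thm:real}]
We use the description~\eqref{eq:rho}. For Theorem~\ref{thm:real}, the closed form $\gamma$ and the primitive $\xi$ chosen below are made real by applying $\frac12(\mathrm{Id}-\phi^*)$. The cochains $b$ and $\tilde b$ written below are then real by Lemma~\ref{lm:real}.

\emph{Surjectivity.} Let $P$ be a point. Choose a closed $\gamma\in(\mI_QD)_2$ in the prescribed class, and let $(a_j)_{j\in W}\in\mathcal A$. Pick $\theta\in A^n(L)$ with $\int_L\theta=1$, and put $b=\sum_{j\in W}a_j\theta$. Its residue is $\bar a_1\theta$, so~\ref{h:res} holds, while~\ref{h:bd} and~\ref{h:int} are automatic. Proposition~\ref{prop:extend} gives a solution $b-\eta$. It has the prescribed periods, because $\eta$ has no component of form degree $n$.

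\emph{Injectivity.} Let $(\gamma,b)$ and $(\gamma',b')$ be unit bounding pairs with the same image, and let $P=I$. Choose $\xi\in(\mI_QD)_1$ with $d\xi=\gamma'-\gamma$. After subtracting a constant, $\xi$ vanishes on $L$. Then $\tilde\gamma=\gamma+d(t\xi)$ and a path joining the two almost complex structures are data over $I$ that restrict to the given data.

The residues $\bar b,\bar b'$ have no component of weight zero, and weights $j\ge2$ have degree greater than $n$. So they are $n$-forms. They have the same integral $\bar a_1\ne0$, whence $\bar b'-\bar b=d\zeta$ for some $\zeta\in A^{n-1}(L)$. Put
\[
\tilde b=(1-t)b+tb'+dt\wedge\zeta .
\]
Its residue $\bar b+d(t\zeta)$ satisfies~\ref{h:res}. It restricts to $b$ and $b'$, which gives~\ref{h:bd}, and~\ref{h:int} follows from~\eqref{eq:stokes}. Proposition~\ref{prop:extend} gives a solution $\tilde b-\eta$ with the same restrictions, and this is the required gauge equivalence. In the case of Theorem~\ref{thm:real}, it is itself real.
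\end{proof}

\section{Superpotential}

\subsection{Invariance under pseudoisotopy}\label{ssec:invariance}
\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $b$ be a solution over $I$. By~\eqref{eq:Omega} and~\ref{A:res}, it suffices to show that $\Phi(b)^+\in R\otimes A^*(I)$ is closed. For $\rho\in[0,1]$, put $\F_\rho=\F(\rho b)$. By Lemma~\ref{lm:conv} this is a polynomial in $\rho$ modulo each $F^E$, and
\[
\Phi(b)=\int_0^1\langle\F_\rho,b\rangle\,d\rho .
\]
Since $n$ is even, the left side of~\ref{A:cyc} is odd exactly when $\sum_{i\le k+1}(|x_i|+1)$ is even. The sign in~\ref{A:cyc} is then $(-1)^{|x_{k+1}|+1}$. So, for arbitrary inhomogeneous inputs,
\[
\langle\m_k(x_1,\ldots,x_k),x_{k+1}\rangle^-=\langle\m_k(\sigma x_{k+1},x_1,\ldots,x_{k-1}),x_k\rangle^-+\delta_{k,1}\,d\big(\langle x_1,x_2\rangle^+\big).
\]
Apply this repeatedly to each term of $\langle\D_{\rho b}\F_\rho,b\rangle^-=0$, until $\F_\rho$ stands in the second slot of the pairing. The $k$ terms involving $\m_k$ become equal, and we get
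\[
0=\sum_{k\ge1}k\rho^{k-1}\big\langle\m_k((\sigma b)^{\otimes k}),\F_\rho\big\rangle^-+d\big(\langle\F_\rho,b\rangle^+\big).
\]
As $\m_k$ has degree $2-k$, we have $\m_k((\sigma b)^{\otimes k})=-\sigma\m_k(b^{\otimes k})$. Also, $\langle\sigma x,y\rangle^-=\pi_*(x^+y^-+x^-y^+)$ by the definition of the pairing. Therefore
\[
d\big(\langle\F_\rho,b\rangle^+\big)=\langle\sigma\partial_\rho\F_\rho,\F_\rho\rangle^-=\partial_\rho\,\pi_*(\F_\rho^+\F_\rho^-).
\]
Both $\F_0=\m_0$ and $\F_1=\F(b)$ are even. Integrating over $\rho$ gives $d(\Phi(b)^+)=0$.
\end{proof}

\subsection{Dimension two}\label{ssec:two}
\begin{cor}
In a real setting with $\mathfrak s$ a spin structure and $n=2$, let $\gamma$ be real, and let $\theta\in A^2(L)$ have integral $1$. Then $(\gamma,s\theta)$ is a real unit bounding pair with $\varrho_\phi([\gamma,s\theta])=([\gamma],1)$, and
\[
\Omega(\gamma,s\theta)=\sum_{k\text{ odd}}(-1)^{(k+1)/2}\,\frac{s^k}{k}\,\big\langle\m_{k-1}(\theta^{\otimes(k-1)}),\theta\big\rangle .
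\]
\end{cor}
\begin{proof}
The cohomological hypothesis of Theorem~\ref{thm:real} holds for any closed connected oriented surface. By Lemma~\ref{lm:real}, real elements of $C^{(1)}$ on $L$ have form degree $2$, so the only correction is zero. Proposition~\ref{prop:extend} thus shows that $\theta$ is a solution. It has weight $1$, and the formula follows from~\eqref{eq:Omega}.
\end{proof}

The coefficients of this series are integrals over moduli spaces of disks with point constraints on the boundary. In~\cite[Theorem 4]{KS} they are matched with Welschinger's invariants by means of~\cite[Theorem 1.8]{Sol}. That geometric step does not involve the obstruction theory, and we do not reprove it.

\end{document}
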